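\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stable singular solutions of infinite energy]
{Stable singular solutions of infinite energy: a complete criterion, and a bound for the Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all convex nonlinearities $f$ for which $-\Delta u=f(u)$ has stable weak solutions of infinite energy in dimension $N\geq3$. They exist if and only if an explicit integral and an explicit series both diverge. If one of the two converges, as for $f(u)=e^u$, the regularity theorem of Cabr\'e, Figalli, Ros-Oton and Serra and the uniqueness theorem of Brezis and V\'azquez hold for $L^1$ solutions, with no energy assumption. If both diverge, as for every power $p\geq N/(N-2)$, each strictly stable strict super-solution is a limit of stable weak solutions that are unbounded in every ball.

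For powers we also prove that singularities of infinite energy occupy a large set. In particular, the singular set of a complete conformal metric on a domain of $\bS^n$, with constant positive scalar curvature and finite Morse index, has dimension at least $2\sqrt{n+2}-4$.
\end{abstract}

\maketitle

\section{Introduction}

We study singular solutions of
\begin{equation}\label{eq:main}
-\Delta u=f(u)\quad\text{in }\Omega\subset\R^N,\qquad N\geq3,
\end{equation}
under the standing assumption
\begin{equation}\label{eq:F}
f\in C^1([0,\infty))\text{ is nonnegative, nondecreasing and convex, and } \lim_{t\to\infty}\frac{f(t)}t=\infty .
\end{equation}
A \emph{weak solution} is a function $u\geq0$ with $u,f(u)\in L^1_\loc(\Omega)$ that satisfies \eqref{eq:main} in the sense of distributions. It is \emph{stable} if
\begin{equation}\label{eq:stab}
\int_\Omega f'(u)\zeta^2\leq\int_\Omega|\nabla\zeta|^2,\qquad\forall\zeta\in C_c^\infty(\Omega).
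\end{equation}

\subsection{Stable singular solutions}

Two basic theorems on stable solutions require finite energy. Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} proved that stable weak solutions in $H^1_\loc$ are locally bounded, hence classical, when $N\leq9$. Brezis and V\'azquez \cite{BV} proved that a stable weak solution in $H^1_0$ of the Gelfand problem is the minimal one. As they observed, the energy assumption cannot simply be dropped. Put
\[
p_0=\frac N{N-2},\qquad p_1=1+\frac4{N-4+2\sqrt{N-1}}.
\]
For $p_0<p\leq p_1$, the solution $c|x|^{-2/(p-1)}$ of $-\Delta u=u^p$ is stable and has infinite energy. For $p=p_0$ the same is true, near the origin, of the logarithmic singularity of Aviles \cite{Av}. This fact is the basis of the gluing method of Chan and DelaTorre \cite{CD}, which is our starting point. Stability of radial profiles is also what allowed Pacard \cite{Pa2} and Chen and Lin \cite{CL} to prescribe large singular sets. Radial stable solutions of infinite energy were studied by Villegas \cite{Vi}.

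All these examples come from radial profiles, and for powers they stop at $p_1$. We ask for which $f$ the energy assumption is really needed. For large $t$ and $j$ set
\[
\eps(t)=\frac{f(t)}{tf'(t)},\qquad e_j=\max_{2^j\leq t\leq2^{j+1}}\eps(t),
\]
and define, with $j_0$ large,
\[
\cI(f)=\int_1^\infty\frac{f(t)}{t^{p_0+1}}\,dt,\qquad \cS(f)=\sum_{j\geq j_0}e_j .
\]
The integral is the classical one that decides whether a Dirac mass can be added to the equation \cite{Li}. The series is the new quantity.

\begin{thm}[The criterion]\label{thm:1}
Let $N\geq3$ and let $f$ satisfy \eqref{eq:F}.
\begin{enumerate}
\item[(a)] If $\cI(f)<\infty$ or $\cS(f)<\infty$, every stable weak solution of \eqref{eq:main} belongs to $H^1_\loc(\Omega)$. In particular it is classical if $N\leq9$.
\item[(b)] If $\cI(f)=\cS(f)=\infty$, there is a stable weak solution in a ball which is unbounded and has infinite energy in every smaller ball.
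\end{enumerate}
\end{thm}

In case (b) such solutions are abundant.

\begin{thm}[Approximation of super-solutions]\label{thm:2}
Assume \eqref{eq:F} and $\cI(f)=\cS(f)=\infty$. Let $\Omega\subset\R^N$ be open. Let $u_0,\psi_0\in C^1(\Omega)$ be positive functions with continuous Laplacians, such that $\Delta u_0\in L^1(\Omega)$ and
\[
-\Delta u_0>f(u_0),\qquad-\Delta\psi_0>f'(u_0)\psi_0\qquad\text{in }\Omega .
\]
For every $\tau>0$ there is a stable weak solution $u\geq u_0$ of \eqref{eq:main} with $f(u)\in L^1(\Omega)$ and $\|u-u_0\|_{L^1(\Omega)}\leq\tau$, which is unbounded and has infinite energy in every ball. Moreover, $u-u_0$ is an $L^1$ limit of compactly supported functions.
\end{thm}

Consider now the Gelfand problem in a smooth bounded domain, with $f(0)>0$:
\begin{equation}\label{eq:gelfand}
-\Delta u=\lambda f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
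\end{equation}
An \emph{$L^1$ solution} is a function $u\geq0$ with $u,f(u)\in L^1(\Omega)$ and $-\int u\Delta\zeta=\lambda\int f(u)\zeta$ for all $\zeta\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$. For $\lambda$ below the extremal value $\lambda^*$ there is a minimal solution $u_\lambda$. It is classical, stable and increasing in $\lambda$, and it lies below every $L^1$ solution \cite{BCMR,Du}.

\begin{cor}[Dichotomy]\label{cor:gelfand}
Let $0<\lambda<\lambda^*$. If $\cI(f)<\infty$ or $\cS(f)<\infty$, then $u_\lambda$ is the only stable $L^1$ solution of \eqref{eq:gelfand}. Otherwise there are infinitely many, each unbounded in every ball.
\end{cor}

\begin{remark}\label{rem:ex}
The exponential falls under (a). The power $t^p$ falls under (b) exactly when $p\geq p_0$, so $p_1$ is a threshold for radial solutions only. The function $\exp(\log^\gamma(e+t))$, $\gamma>1$, has $e_j\asymp j^{1-\gamma}$ and falls under (b) exactly when $\gamma\leq2$. For $\gamma=2$ the solutions of Corollary \ref{cor:gelfand} lie in $W^{1,q}_0$ for every $q<2$. Thus $H^1$ cannot be replaced by any such space in \cite{CFRS} or \cite{BV}.

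The criterion is not a growth condition. A convex function that is affine on most of each dyadic interval has $\cS(f)=\infty$, and it can grow as fast as one likes.
\end{remark}

\begin{remark}
In \cite{BCMR,BV} one only asks that $f(u)\operatorname{dist}(\cdot,\partial\Omega)\in L^1$. This allows singularities on the boundary, which have their own critical exponent \cite{dPMP}. We do not treat them.
\end{remark}

\subsection{Singular Yamabe problem}

A conformal metric of constant positive scalar curvature on a domain of $\bS^n$ corresponds, by stereographic projection, to a positive solution of
\begin{equation}\label{eq:yamabe}
-\Delta u=u^{\frac{n+2}{n-2}}.
\end{equation}
If the metric is complete, Schoen and Yau \cite{SY} showed that the singular set has dimension at most $(n-2)/2$. Complete solutions singular on submanifolds were built in \cite{MP} below this dimension and in \cite{Pa1,CD} at this dimension; see \cite{LZ} for general closed sets. Without completeness, Chen and Lin \cite{CL} found weak solutions singular on all of $\R^n$ when $n\geq9$. Theorem \ref{thm:2} gives \emph{stable} weak solutions with this property for every $n\geq3$. Indeed, take $\psi_0$ to be a positive smooth entire solution of \eqref{eq:yamabe}, and $u_0$ a small multiple of it.

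One may ask how small the singular set of a stable solution can be. For $p>1$ put
\[
q_\pm=2+\frac{4p}{p-1}\pm4\sqrt{\frac p{p-1}}.
\]
Stable solutions of $-\Delta u=u^p$ of finite energy are smooth outside a set of Hausdorff dimension at most $N-q_+$ \cite{DDF,Wa}. The other root governs solutions of infinite energy.

\begin{thm}[Removable singularities]\label{thm:3}
Let $\Sigma\subset\Omega\subset\R^N$ be relatively closed, with $\dim_H\Sigma<N-q_-$. Let $u\in C^2(\Omega\setminus\Sigma)$ be a positive stable solution of $-\Delta u=u^p$ in $\Omega\setminus\Sigma$. Then $u\in H^1_\loc(\Omega)$, and $u$ is a stable weak solution in $\Omega$.
\end{thm}

So the dimension of the singular set never lies strictly between $N-q_+$ and $N-q_-$. This is reminiscent of the theorem of Schoen and Simon \cite{SS} on stable minimal hypersurfaces. The condition $q_-<N$ is equivalent to $p>p_1$. Whenever $q_-$ is an integer $M\leq N$, the stable solution $c|x'|^{-2/(p-1)}$, $x'\in\R^M$, shows that the theorem is sharp.

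\begin{cor}[A lower bound for the singular set]\label{cor:yamabe}
Let $\Sigma\subset\bS^n$, $n\geq3$, be closed and nonempty. Suppose that $\bS^n\setminus\Sigma$ carries a complete conformal metric of constant positive scalar curvature whose linearized Yamabe operator has finite Morse index. Then
\[
\dim_H\Sigma\geq2\sqrt{n+2}-4 .
\]
\end{cor}

For $k<(n-2)/2$, the product metric on $\mathbb H^{k+1}\times\bS^{n-k-1}$, which is conformal to $\bS^n\setminus\bS^k$, is stable exactly when $k\geq2\sqrt{n+2}-4$. The bound is therefore attained when $n+2$ is a perfect square. We do not know the optimal value for other $n$.

\medskip
The proof of Theorem \ref{thm:1}(a) tests stability with functions of $u$, a device used by Nedev \cite{Ne}, here on one dyadic range of values at a time. The proof of Theorem \ref{thm:2} needs no exact singular profile and no linear theory. We concentrate the defect of a super-solution on many tiny balls, as in the homogenization of perforated domains \cite{CM}, and let the nonlinearity absorb a fixed fraction of it. We then repeat, in the manner of convex integration \cite{DS}. Theorem \ref{thm:3} uses Farina's estimate \cite{Fa} at the lower end of its range of exponents.

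Section \ref{sec:not} fixes the notation and contains a lemma on lattices of potentials. Section \ref{sec:energy} proves Theorem \ref{thm:1}(a). Section \ref{sec:constr} contains the construction, and ends with the proofs of Theorems \ref{thm:2} and \ref{thm:1}(b) and of Corollary \ref{cor:gelfand}. Section \ref{sec:size} proves Theorem \ref{thm:3} and Corollary \ref{cor:yamabe}. The facts on $L^1$ data that we use are recalled in Appendix \ref{app}.

\section{Notation and preliminary computations}\label{sec:not}

\subsection{The nonlinearity}
We shall often use three consequences of \eqref{eq:F}. First, $f'(t)\leq f(2t)/t$. Second,
\begin{equation}\label{eq:half}
f(s)\geq\tfrac12f(t)\quad\text{if }s\geq t-\tfrac12 t\,\eps(t).
\end{equation}
Third, $(\log f)'=1/(t\eps(t))$. So if $\eps(t)\to0$, then for each $q$ the function $f(t)/t^q$ is eventually increasing and tends to infinity.

The series $\cS(f)$ arises as follows; this paragraph is only motivation. A stable solution can stay near the height $t$ on a ball of radius at most about $\ell=f'(t)^{-1/2}$. It takes a mass $t\ell^{N-2}$ to hold it there, and the nonlinearity absorbs $f(t)\ell^N$, which is the fraction $\eps(t)$ of that mass. This can happen about once in each dyadic range of heights. A weak solution must absorb all of the mass.

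\subsection{Lattices of potentials}
Let $\Gamma(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. We write $\Gamma(r)$ for its value on $\partial B_r$. Let $\cP$ be the class of $C^1$ functions whose Laplacian is locally bounded, and continuous outside a closed set of measure zero. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N$.

The next lemma replaces a uniform density in a set $D$ by a lattice of concentrated charges. The potential increases in $D$ and does not change elsewhere.

\begin{lem}[Concentration on a lattice]\label{lem:lattice}
Let $W\in\cP$ be superharmonic in $\R^N$, with $W=m\Gamma$ outside $B_r$, $m>0$. Let $D$ be a bounded open set, $\varrho>0$ and $0<\theta\leq\frac1{2N}$. Define $d$, $R$ and $X$ by
\[
\varrho d^N=(1+\sqrt N\theta)^Nm,\qquad R=d/\theta,\qquad X=\{y\in d\mathbb Z^N:\overline{B_R(y)}\subset D\},
\]
and assume that $2r<d$. Then there is $w\in\cP$, $w\geq0$, compactly supported in $D$, such that:
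\begin{enumerate}
\item[(i)] $-\Delta w\geq\sum_{y\in X}(-\Delta W)(\cdot-y)-\varrho\one_D$;
\item[(ii)] $|w-W(\cdot-y)|\leq C\varrho R^2$ in $B_r(y)$ for $y\in X$, and $w\leq m\Gamma(r)+C\varrho R^2$ outside these balls;
\item[(iii)] $(1-C\theta)\varrho\,|\{x\in D:\operatorname{dist}(x,\partial D)>2R\}|\leq m\,\#X\leq\varrho|D|$;
\item[(iv)] $\int w\leq C\varrho R^2|D|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi_R=\one_{B_R}/|B_R|$, $Z=W-m\Gamma*\chi_R$ and $w=\sum_{y\in X}Z(\cdot-y)$. By Newton's theorem, $Z=0$ outside $B_R$ and $0\leq Z\leq m\Gamma$ outside $B_r$. In $B_r$ we have $W\geq m\Gamma(r)\geq\frac N2m\Gamma(R)\geq m\Gamma*\chi_R$. Hence $Z\geq0$ everywhere.

A ball of radius $R$ contains at most $|B_{R+\sqrt Nd}|/d^N$ lattice points. Thus $\sum_{y\in X}m\chi_R(\cdot-y)\leq\varrho\one_D$, which gives (i) and the upper bound in (iii). For the lower bound, the cubes of side $d$ centered on $X$ cover the set in question.

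At a point $x$, the terms with $|x-y|\geq d/2$ add up to at most $Cmd^{-N}R^2\leq C\varrho R^2$. There is at most one other term. It differs from $W(x-y)$ by at most $CmR^{2-N}\leq C\varrho R^2$, and (ii) follows. Finally, $W$ is the potential of a positive measure of mass $m$, so $\int Z\leq\int_{B_R}W\leq CmR^2$. This gives (iv).
\end{proof}

Note that $d$, $R$ and $X$ do not change when $W$ and $\varrho$ are multiplied by the same constant.

\section{Finiteness of the energy}\label{sec:energy}

Let $u$ be a weak solution. Let $\beta_i(t)$ be $0$ for $t\leq2^{i-1}$, $1$ for $t\geq2^i$, and affine in between. By Lemma \ref{lem:kato}, for $\zeta\in C_c^\infty(\Omega)$ we have $\beta_i(u)\zeta\in H^1_0$ and
\begin{equation}\label{eq:trunc}
\int|\nabla(\beta_i(u)\zeta)|^2\leq C2^{-i}\int_{\{u>2^{i-1}\}}\Big(f(u)\zeta^2+u\big(|\nabla\zeta|^2+|\Delta\zeta^2|\big)\Big).
\end{equation}
In this section constants may also depend on $u$, $f$ and the balls or cut-off functions that have been fixed.

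\begin{lem}[Convergent series]\label{lem:series}
If $\cS(f)<\infty$ and $u$ is stable, then $uf(u)\in L^1_\loc(\Omega)$.
\end{lem}

\begin{proof}
Fix $\zeta$ and let $m_i=\int_{\{u>2^i\}}f(u)\zeta^2$, which decreases to $0$. Since $\eps(t)\to0$, we have $f(t)\geq t^3$ for large $t$. So the terms of the integral in \eqref{eq:trunc} that contain derivatives of $\zeta$ are $O(4^{-i})$. By Fatou's lemma, \eqref{eq:stab} holds for test functions in $H^1_0$. On $[2^i,2^{i+1}]$ we have $\beta_i=1$ and $f\leq2^{i+1}e_if'$. Therefore
\[
m_i-m_{i+1}\leq2^{i+1}e_i\int f'(u)\big(\beta_i(u)\zeta\big)^2\leq Ce_i\,(m_{i-1}+4^{-i}).
\]
Summing over $i\geq j$ gives, for large $j$,
\[
m_j\leq C\Big(\sum_{i\geq j}e_i\Big)(m_{j-1}+4^{-j})\leq\tfrac18(m_{j-1}+4^{-j}).
\]
By induction $m_j\leq C4^{-j}$, so $\sum2^jm_j<\infty$.
\end{proof}

\begin{lem}[Convergent integral]\label{lem:integral}
If $\cI(f)<\infty$, then $uf(u)\in L^1_\loc(\Omega)$.
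\end{lem}

\begin{proof}
Take concentric balls $B^j\Subset\Omega$ of radii $(1+2^{-j})\rho$. Take $k$ so large that $f(t)\geq t$ for $t\geq2^k$, and let
\[
E_j=\int_{B^j\cap\{u>2^{k+j}\}}f(u).
\]
Use \eqref{eq:trunc} with a cut-off between $B^{j+1}$ and $B^j$. By Sobolev's inequality,
\[
|B^{j+1}\cap\{u>2^i\}|\leq C\,(4^j2^{-i}E_j)^{p_0}\qquad\text{for } i\geq k+j+1 .
\]
Multiply by $f(2^{i+1})$ and sum over $i$. Since $\sum_i f(2^{i+1})2^{-ip_0}\leq C\,\cI(f)$ and $p_0\leq3$, we get $E_{j+1}\leq C64^jE_j^{p_0}$, with $C$ independent of $k$. Let $b=64^{1/(p_0-1)}\geq8$. For large $k$ we have $CE_0^{p_0-1}\leq1/b$, and then $E_j\leq b^{-j}E_0$ by induction. Hence $\sum2^jE_j<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}(a)}
In both cases $uf(u)\in L^1_\loc$, and so $u\in L^2_\loc$. Lemma \ref{lem:kato} with $\beta(t)=\min(t,L)$ gives
\[
\int_{\{u<L\}}|\nabla u|^2\zeta^2\leq\int uf(u)\zeta^2+\frac12\int u^2|\Delta\zeta^2| .
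\]
Letting $L\to\infty$ we get $u\in H^1_\loc$. The last assertion is then the theorem of \cite{CFRS}. \qed

\section{Construction of singular solutions}\label{sec:constr}

Throughout this section $\cI(f)=\cS(f)=\infty$.

\subsection{General strategy}

We build an increasing sequence of super-solutions $u$. Each comes with a positive super-solution $\psi$ of the linearized equation, which certifies its stability. At each step Lemma \ref{lem:lattice} turns part of the defect $-\Delta u-f(u)$ into copies of the following object.

\begin{defn}\label{def:cell}
Let $0\leq a_-\leq a_+$, let $b,\eta,\sigma>0$ and $\delta\geq0$. A \emph{cell} with these data, of mass $m$ and radius $r$, is a pair of superharmonic functions $W,\Phi\in\cP$ on $\R^N$ such that
\[
W=m\Gamma\ \text{ and }\ \Phi=\sigma'm\Gamma\ \text{ outside }B_r,\qquad0<\sigma'\leq\sigma,\qquad\frac\eta{2N}\leq m\Gamma(r)\leq\eta,
\]
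and
\begin{gather}
-\Delta W\geq f(a_++W),\qquad-\Delta\Phi\geq f'(a_++W)(b+\Phi)\qquad\text{a.e. in }B_r,\label{eq:cell1}\\
\int_{B_r}f(a_-+W)\geq\delta m.\label{eq:cell2}
\end{gather}
We call $\delta$ the \emph{yield}.
\end{defn}

Here $[a_-,a_+]$ is the range of the background on which the cell will be placed. The main point is that the yield does not deteriorate as the background grows.

\begin{prop}[Existence of cells]\label{prop:cell}
There is $\delta=\delta(f,N)>0$ with the following property. For all $A\geq1$ and $\eta\in(0,1)$ there are cells of arbitrarily small radius with $a_-=0$, $a_+=b=A$, $\sigma=\eta$ and yield $\delta$.
\end{prop}

If $\limsup_{t\to\infty}\eps(t)>0$, a radial cell is enough and only $\cI(f)=\infty$ is used. If $\eps(t)\to0$, we nest many cells inside each other and add up their yields using $\cS(f)=\infty$.

\subsection{Radial cells}

\begin{proof}[Proof of Proposition \ref{prop:cell} when $\limsup\eps>0$]
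Fix $\eps_0\in(0,1)$ and let $T\to\infty$ along a sequence with $\eps(T)\geq\eps_0$. In this proof $C$ and $c$ may depend on $\eps_0$, but not on $A$ or $\eta$. Let
\[
J=\int_1^\infty f(\min(t,T))\,t^{-p_0-1}\,dt,
\]
so that $J\to\infty$. For $1\leq t\leq T$,
\begin{equation}\label{eq:J}
f(t)\leq p_0Jt^{p_0},\qquad f'(t)\leq CJt^{p_0-1}.
\end{equation}
The first bound holds because $f$ is monotone. The second follows from the first, using $f'(t)\leq f(2t)/t$ if $t\leq T/2$ and $f'(t)\leq f(T)/(\eps_0T)$ otherwise.

Let $\kappa>0$ be a small constant depending only on $N$ and $\eps_0$. Define $M$ by $M^{p_0-1}J=\kappa$, and put $s(x)=M|x|^{2-N}$. Let $\ell$ and $r$ be the radii at which $s=T$ and $s=\eta$. Then $M\to0$, $r\to0$ and $|B_r|=o(M)$. Set
\[
\bar s=\min(T,A+s),\qquad P=f(\bar s)\one_{B_r},\qquad V=f'(\bar s)\one_{B_r}.
\]
For large $T$,
\begin{equation}\label{eq:PV}
P\leq C\kappa M\max(\ell,|x|)^{-N},\qquad V\leq C\kappa|x|^{-2},\qquad\int P\leq C\kappa M.
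\end{equation}
Indeed, where $s\geq A$ we have $\bar s\leq\min(T,2s)$. The pointwise bounds there follow from \eqref{eq:J}, and in polar coordinates the integral of $P$ over this set is at most $CM^{p_0}J$. Where $\eta\leq s\leq A$, use $P\leq f(2A)$, $V\leq f'(2A)$ and $J\to\infty$. In particular $\Gamma*P(0)\leq C\kappa T$.

Let $W=\Gamma*(P+\varrho\one_{B_\ell})$, with $\varrho>0$ chosen so that $W(0)=T-A$. The potential of $\varrho\one_{B_\ell}$ equals $M_1|x|^{2-N}$ outside $B_\ell$, and $\frac N2M_1\ell^{2-N}$ at the origin. The latter value lies in $[T/2,T]$, so $M/N\leq M_1\leq2M/N$. With \eqref{eq:PV}, the total mass $m$ satisfies $s/N\leq m\Gamma\leq s$. As $W$ is radially decreasing and $W\leq m\Gamma$, we get $A+W\leq\bar s$. Hence $-\Delta W\geq f(A+W)$ in $B_r$.

Outside $B_\ell$ we have $W\geq s/N$. Since $-\Delta W\leq CT\ell^{-2}$, we also have $W\geq(1-\eps_0/2)T$ in $B_{c\ell}$, and there $f(W)\geq f(T)/2$ by \eqref{eq:half}. Consequently
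\[
\int_{B_r}f(W)\geq cM^{p_0}\Big(\int_1^{T/N}\frac{f(t)}{t^{p_0+1}}\,dt+\frac{f(T)}{T^{p_0}}\Big)\geq cM^{p_0}J\geq c\kappa m .
\]

By \eqref{eq:PV} and Hardy's inequality, $\int V\xi^2\leq\frac12\int|\nabla\xi|^2$. So there is a unique $\Phi\in\dot H^1(\R^N)$ with $-\Delta\Phi=V(A+\Phi)$. It is positive, radial and in $\cP$, and it satisfies \eqref{eq:cell1}. Testing with $\Phi$ gives $\int V\Phi^2\leq A\int V\Phi$, hence $\int V\Phi\leq A\int V$ by Cauchy--Schwarz. Thus the mass of $-\Delta\Phi$ is at most $2A\int V$. For each fixed $L$,
\[
\int V\leq C\int_{\{s>L\}}|x|^{-2}+f'(A+L)|B_r|\leq\frac{CM}L+o(M).
\]
Therefore $\int V=o(m)$, and $\sigma'\leq\eta$ for large $T$.
\end{proof}

\subsection{Nested cells}

Assume now that $\eps(t)\to0$. We first select the heights at which the nonlinearity will act.

\begin{lem}[Choice of heights]\label{lem:levels}
Let $K\geq8$. There is a sequence $t_k$ such that, with $\eps_k=\eps(t_k)$, $h_k=\eps_kt_k$ and $\theta_k=h_k/t_{k+1}$,
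\[
\sum_k\eps_k=\infty,\qquad t_{k+1}\geq Kt_k,\qquad h_{k+1}\geq Kh_k,
\]
and, for every $q$,
\begin{equation}\label{eq:sep}
f(4t_k)\leq\theta_k^q\,f(t_{k+1})\qquad\text{for all large }k.
\end{equation}
\end{lem}

\begin{proof}
Call $j$ a \emph{peak} if $e_l\leq2^{|l-j|/2}e_j$ for all $l$. Given $i$, let $j$ maximize $2^{-|i-j|/2}e_j$. Then $j$ is a peak by the triangle inequality, and $e_i\leq2^{-|i-j|/2}e_j$. Summing over $i$ shows that the sum of $e_j$ over the peaks diverges. It still diverges over the peaks $j_1<j_2<\dots$ in some residue class modulo $L$, where we take $2^{L/2-1}\geq K$. Choose $t_k\in[2^{j_k},2^{j_k+1}]$ with $\eps(t_k)=e_{j_k}$. With $l=j_{k+1}-j_k\geq L$, we have $t_{k+1}\geq2^{l-1}t_k$ and $\eps_{k+1}\geq2^{-l/2}\eps_k$. This gives the first three properties.

On $[4t_k,8t_k]$ we have $\eps\leq4\eps_k$, and on $[8t_k,t_{k+1}]$ we have $\eps\leq1/q$ for large $k$. Integrating $(\log f)'=1/(t\eps)$,
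\[
\frac{f(t_{k+1})}{f(4t_k)}\geq2^{\frac1{4\eps_k}}\Big(\frac{t_{k+1}}{8t_k}\Big)^q\geq\Big(\frac{t_{k+1}}{\eps_kt_k}\Big)^q
\]
for large $k$, because $\eps_k\to0$.
\end{proof}

The proof of the next lemma fixes, in this order, constants $C_0$, $C_1$, a small $\kappa$ and a large $K$. They depend only on $N$. Put $\ell_k=(\kappa/f'(t_k))^{1/2}$. We say that $(a_-,a_+,\eta)$ is \emph{admissible at level $k$} if $f(t)/t^5$ is nondecreasing on $[a_+,\infty)$ and
\begin{equation}\label{eq:adm}
0<\eta\leq a_+\leq\frac{t_k}K,\qquad0\leq a_+-a_-\leq\frac{h_k}K,\qquad f(4a_+)\leq\Big(\frac\eta{t_k}\Big)^5f(t_k).
\end{equation}
By Lemma \ref{lem:levels}, $(t_k-h_k,t_k,h_k/8)$ is admissible at level $k+1$ when $k$ is large. A \emph{cell of level $k$} is a cell with
\[
b=\sqrt{t_k},\qquad\sigma=C_1/\sqrt{t_k},\qquad r=\ell_k(2t_k/\eta)^{\frac1{N-2}} .
\]
Its mass is comparable to $t_k\ell_k^{N-2}$.

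\begin{lem}[Adding one level]\label{lem:nest}
For all large $k$, the following holds for every $(a_-,a_+,\eta)$ admissible at level $k$. There is a cell of level $k$ with these data. If moreover there is a cell of level $k+1$ with data $(t_k-h_k,t_k,h_k/8)$ and yield $\delta^*$, then the cell of level $k$ can be chosen with yield
\[
c\kappa\eps_k+(1-C\eps_k)\delta^*.
\]
\end{lem}

\begin{proof}
We drop the index $k$, and mark with a star the objects of level $k+1$. We may assume $\eps\leq1$. Note that $f(t)\ell^2=\kappa h$.

\emph{Step 1: pointwise bounds.} Let
\[
s(x)=2t(\ell/|x|)^{N-2},\qquad\bar s=\min(t,a_++s),\qquad\chi(x)=\min\big(1,(\ell/|x|)^{N+1}\big)\one_{B_r}(x),
\]
so that $B_r=\{s>\eta\}$. We claim that
\begin{equation}\label{eq:profile}
f(\bar s)\leq C_0f(t)\chi,\qquad f'(\bar s)\leq C_0f'(t)\chi\qquad\text{in }B_r.
\end{equation}
Where $s\geq t/4$ this is clear, as $\chi\geq c$. Where $\eta<s<t/4$, let $s_1=\max(s,a_+)$, so that $\bar s\leq2s_1$. Then $f(4s_1)\leq C(s/t)^5f(t)$. This follows from the monotonicity of $f(t)/t^5$ if $s\geq a_+$, and from \eqref{eq:adm} otherwise. Hence also
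\[
f'(2s_1)\leq\frac{f(4s_1)}{2s_1}\leq C\Big(\frac st\Big)^4\frac{f(t)}t\leq C\Big(\frac st\Big)^4f'(t).
\]
Since $4(N-2)\geq N+1$, we have $(s/t)^4\leq C\chi$ on this set, and the claim follows.

\emph{Step 2: a plateau held up by a thin shell.} Let $S=\{\ell<|x|<(1+\kappa\eps)\ell\}$ and
\[
W^0=\Gamma*\big(C_0f(t)\chi+\varrho\one_S\big),\qquad\Phi^0=t^{-1/2}\,\Gamma*\big(t\ell^{-2}\chi+\varrho\one_S\big),
\]
where $\varrho$ is chosen so that $W^0(0)=t-a_+-h/4$. The density $C_0f(t)\chi$ has potential at most $C\kappa h$ and mass at most $C\kappa h\ell^{N-2}$. So the potential of the shell lies in $[t/2,t]$ at the origin. It is constant in $B_\ell$ and drops by at most $C\kappa\eps t=C\kappa h$ across $S$. For small $\kappa$, the total mass $m$ of $-\Delta W^0$ therefore satisfies
\begin{equation}\label{eq:mass}
s/4\leq m\Gamma\leq s,\qquad\varrho|S|\geq(1-C\eps)m,\qquad\varrho\asymp\frac t{\kappa\eps\ell^2}.
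\end{equation}
For small $\kappa$ and large $K$ we also obtain
\begin{equation}\label{eq:plateau}
a_++W^0\leq\min(t-h/4,\bar s)\ \text{ in }\R^N,\qquad a_-+W^0\geq t-h/2\ \text{ in }B_\ell\cup S.
\end{equation}
There is $C_1$, independent of $\kappa$, such that $\Phi^0\leq C_1\sqrt t$ and $-\Delta\Phi^0$ has mass at most $C_1m/\sqrt t$. We require $\kappa\leq1/(C_0(C_1+2))$ and $K\geq(C_1+2)^2$. Then \eqref{eq:profile} gives
\begin{equation}\label{eq:pay}
\sqrt t\,\ell^{-2}\chi\geq f'(\bar s)\,(C_1+2)\sqrt t\qquad\text{in }B_r.
\end{equation}
By \eqref{eq:profile}--\eqref{eq:pay}, $(W^0,\Phi^0)$ is a cell of level $k$.

\emph{Step 3: filling the shell.} Let $(W^*,\Phi^*)$ be the given cell of level $k+1$. We apply Lemma \ref{lem:lattice} to $W^*$, with $D=S$, the density $\varrho$ and $\theta=\theta_k$. Observe that $\theta\leq\eps$ and $1\leq t^*/t\leq1/\theta$. By \eqref{eq:sep},
\[
\Big(\frac{\ell^*}\ell\Big)^2=\frac{f'(t)}{f'(t^*)}\leq\frac{t^*}t\,\frac{f(4t)}{f(t^*)}=O(\theta^q)\qquad\text{for every }q .
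\]
By \eqref{eq:mass}, $d^N\asymp m^*/\varrho\asymp\kappa\eps\,(t^*/t)\,\ell^2(\ell^*)^{N-2}$. Hence both $d/\ell$ and $\ell^*/d$ are $O(\theta^q)$ for every $q$. Also $r^*\leq16\ell^*/\theta$ and $R=d/\theta$. So for large $k$ we have $2r^*<d$ and $R\leq\theta\kappa\eps\ell$, and the error $C\varrho R^2$ in Lemma \ref{lem:lattice}(ii) is at most $h/8$.

Let $w$ be the resulting function. Let $\phi$ be the one obtained from $\Phi^*$ on the same lattice $X$. It corresponds to the density $\sigma'\varrho$, where $\sigma'\leq C_1/\sqrt{t^*}\leq1/\sqrt t$. Put $W=W^0+w$ and $\Phi=\Phi^0+\phi$. These functions agree with $W^0$ and $\Phi^0$ outside $S$, and
\[
-\Delta W\geq C_0f(t)\chi-\sum_{y\in X}\Delta W^*(\cdot-y),\qquad
-\Delta\Phi\geq\sqrt t\,\ell^{-2}\chi-\sum_{y\in X}\Delta\Phi^*(\cdot-y).
\]
In particular they are superharmonic.

We check \eqref{eq:cell1} in $S$. Outside the balls $B_{r^*}(y)$ we have $w\leq h/4$ and $\phi\leq\sqrt t$. Thus $a_++W\leq t=\bar s$ and $\sqrt t+\Phi\leq(C_1+2)\sqrt t$, and \eqref{eq:profile} and \eqref{eq:pay} apply. In $B_{r^*}(y)$, writing $W^*$ and $\Phi^*$ for their translates, \eqref{eq:plateau} gives
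\[
t-h+W^*\leq a_-+W\leq a_++W\leq t+W^*,\qquad\sqrt t+\Phi\leq\sqrt{t^*}+\Phi^* .
\]
So there \eqref{eq:cell1} follows from the same inequalities for $(W^*,\Phi^*)$.

It remains to estimate the yield. By \eqref{eq:plateau} and \eqref{eq:half}, $f(a_-+W)\geq f(t)/2$ in $B_\ell$. The shell has thickness $\kappa\eps\ell\geq R/\theta$, so Lemma \ref{lem:lattice}(iii) and \eqref{eq:mass} give $m^*\#X\geq(1-C\eps)m$. Therefore
\[
\int_{B_r}f(a_-+W)\geq\tfrac12f(t)|B_\ell|+\delta^*m^*\#X\geq\big(c\kappa\eps+(1-C\eps)\delta^*\big)m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell} when $\eps\to0$]
Increasing $A$, we may assume that $f(t)/t^5$ is nondecreasing on $[A,\infty)$. For large $k_0$, the triple $(0,A,\eta)$ is admissible at level $k_0$, and $\sqrt{t_{k_0}}\geq A$ and $C_1/\sqrt{t_{k_0}}\leq\eta$. The radius of a cell of level $k_0$ tends to $0$ as $k_0\to\infty$, since $f'$ grows faster than every power.

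Start at a level $k_1>k_0$ with yield $\delta_{k_1}=0$, and apply Lemma \ref{lem:nest} repeatedly down to level $k_0$. With $\bar\delta=c\kappa/C$, the yields satisfy $\bar\delta-\delta_k=(1-C\eps_k)(\bar\delta-\delta_{k+1})$. Since $\sum\eps_k=\infty$, we get $\delta_{k_0}\geq\bar\delta/2$ when $k_1$ is large enough.
\end{proof}

\subsection{The iteration}

Call a pair of positive functions $u,\psi\in\cP$ on $\Omega$ \emph{strict} if the defects
\[
\mu=-\Delta u-f(u),\qquad\nu=-\Delta\psi-f'(u)\psi
\]
are continuous and positive outside a relatively closed null set, and $\mu\in L^1(\Omega)$. Testing the second relation with $\zeta^2/\psi$ shows that $u$ then satisfies \eqref{eq:stab}. Let $\delta$ be as in Proposition \ref{prop:cell}.

\begin{lem}[Reduction of the defect]\label{lem:step}
Let $(u,\psi)$ be strict, let $B\subset\Omega$ be a ball and let $L\geq1$. There are $w,\phi\geq0$, compactly supported in $\Omega$, such that $(\tilde u,\tilde\psi)=(u+w,\psi+\phi)$ is strict and
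\[
\int w\leq\frac1L,\qquad\int\tilde\mu\leq\Big(1-\frac\delta{16}\Big)\int\mu,\qquad\int_B\tilde uf(\tilde u)\geq L .
\]
\end{lem}

\begin{proof}
By Vitali's covering theorem we find finitely many balls $D_i$ with disjoint closures in $\Omega$, with $D_1\subset B$, and numbers $\varrho_i,\omega>0$ such that
\[
\mu\geq3\varrho_i\ \text{ and }\ \nu\geq3\omega\ \text{ in }D_i,\qquad\sum_i\varrho_i|D_i|\geq\frac14\int\mu .
\]
Let $A\geq1+u+\psi$ on all the $D_i$. Choose $\eta\in(0,1)$ so that $\eta\varrho_i\leq\omega$ and, in $D_i$,
\[
f(u+2\eta)-f(u)\leq\varrho_i,\qquad f'(u+2\eta)(\psi+2\eta)-f'(u)\psi\leq\omega .
\]
Take a cell $(W,\Phi)$ from Proposition \ref{prop:cell}, of radius $r$. Apply Lemma \ref{lem:lattice} to $W$ and to $\Phi$ in each $D_i$, with density $\varrho_i$ for $W$ and a fixed small $\theta$. This defines $w$ and $\phi$.

As $r\to0$ we have $m\asymp\eta r^{N-2}$. Thus $r/d\to0$ and $R\to0$, and the union $E_i$ of the balls $B_r(y)$ in $D_i$ has measure tending to $0$. So for small $r$ the lemma applies, $\int w\leq1/L$, and $m\#X_i\geq\frac12\varrho_i|D_i|$. We may also assume that the error $C\varrho_iR^2$ is smaller than $\eta$ and than $\inf_{D_i}u$.

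In $D_i\setminus E_i$ we have $w,\phi\leq2\eta$, whence $\tilde\mu\geq\varrho_i$ and $\tilde\nu\geq\omega$. In $B_r(y)$ we have $W\leq\tilde u\leq A+W$ and $\tilde\psi\leq A+\Phi$, for the translates of $W$ and $\Phi$. There \eqref{eq:cell1} gives $\tilde\mu\geq2\varrho_i$ and $\tilde\nu\geq2\omega$. So the new pair is strict.

By \eqref{eq:cell2}, $\int_{E_i}f(\tilde u)\geq\frac\delta2\varrho_i|D_i|$. Since $|E_i|\to0$, for any fixed $\Lambda$ and small $r$,
\[
\int_{D_i}\big(f(\tilde u)-f(u)\big)\geq\frac\delta4\varrho_i|D_i|,\qquad\int_{D_1\cap\{\tilde u>\Lambda\}}f(\tilde u)\geq\frac\delta4\varrho_1|D_1| .
\]
As $\int\Delta w=0$, we have $\int\tilde\mu=\int\mu-\int(f(\tilde u)-f(u))$. So the first inequality gives the bound on $\int\tilde\mu$. The second, with $\Lambda$ large, gives the last assertion.
\end{proof}

\subsection{Proof of Theorems \ref{thm:2} and \ref{thm:1}(b)}
The pair $(u_0,\psi_0)$ is strict. Enumerate the balls in $\Omega$ with rational center and radius, so that each appears infinitely often. At the $j$-th step apply Lemma \ref{lem:step} with the $j$-th ball and $L=2^j\max(1,1/\tau)$. We obtain strict pairs $(u_j,\psi_j)$ with $u_j\nearrow u$, $\|u-u_0\|_{L^1}\leq\tau$ and $\int\mu_j\to0$.

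We have $\int f(u_j)\leq-\int\Delta u_j=-\int\Delta u_0$. By monotone convergence $f(u_j)\to f(u)$ in $L^1(\Omega)$, so $u$ is a weak solution. It is stable because $f'(u_j)\nearrow f'(u)$. By construction $\int_Buf(u)=\infty$ for every ball $B\subset\Omega$, so $u$ is unbounded in $B$. If $u$ were in $H^1(B)$, testing the equation with $\min(u,L)\zeta^2$ would give $uf(u)\in L^1_\loc(B)$, which is false. This proves Theorem \ref{thm:2}.

For Theorem \ref{thm:1}(b), take $\Omega=B_\rho$ and $u_0=\psi_0=2-|x|^2/\rho^2$, with $\rho$ small. \qed

\subsection{Proof of Corollary \ref{cor:gelfand}}
Neither condition changes when $f$ is replaced by $\lambda f$. Fix $\lambda'\in(\lambda,\lambda^*)$.

Suppose that one of $\cI(f)$, $\cS(f)$ is finite, and let $u$ be a stable $L^1$ solution. By Lemma \ref{lem:kato}, the proofs of Section \ref{sec:energy} hold in all of $\Omega$ with $\zeta\equiv1$. So $uf(u)\in L^1$ and $u\in H^1_0$. We finish as in \cite{BV}. For $z=u-u_\lambda\geq0$,
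\[
\int|\nabla z|^2=\lambda\int\big(f(u)-f(u_\lambda)\big)z\leq\lambda\int f'(u)z^2\leq\int|\nabla z|^2 .
\]
Equality forces $f'(u)=f'(u_\lambda)\leq f'(u_{\lambda'})$ a.e.\ in $\{z>0\}$. Since $u_{\lambda'}$ is stable, we get $\int|\nabla z|^2\leq\frac\lambda{\lambda'}\int|\nabla z|^2$, so $z=0$.

Suppose that both are infinite. The operator $-\Delta-\lambda f'(u_{\lambda'})$ is coercive on $H^1_0$. Let $\psi_0>0$ solve $-\Delta\psi_0-\lambda f'(u_{\lambda'})\psi_0=1$ with zero boundary values, and apply Theorem \ref{thm:2} to $\lambda f$ with $u_0=u_{\lambda'}$. Each $u_j$ equals $u_{\lambda'}$ near $\partial\Omega$, so the limit is an $L^1$ solution of \eqref{eq:gelfand}. Letting $\tau\to0$ gives infinitely many. \qed

\medskip
To justify the claim on $W^{1,q}_0$ in Remark \ref{rem:ex}, note that when $\eps\to0$ the condition $f(u)\in L^1$ puts $u$ in every $L^s$. Lemma \ref{lem:kato} gives $|\nabla u|/(1+u)\in L^2$, and H\"older's inequality concludes.

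\section{Size of the singular set}\label{sec:size}

\subsection{Proof of Theorem \ref{thm:3}}
Let $\gamma_-=2p-1-2\sqrt{p(p-1)}\in(0,1)$. It is the smaller root of $(\gamma+1)^2=4p\gamma$, and $q_-=2(p+\gamma_-)/(p-1)$. Fix $\gamma\in(\gamma_-,1)$ so close to $\gamma_-$ that
\[
q:=\frac{2(p+\gamma)}{p-1}<N-\dim_H\Sigma .
\]
Put $\alpha=(\gamma+1)/2$, so that $1\leq\alpha^2/\gamma<p$. Let $g(t)$ be either $t^\alpha$ or $g_L(t)=\min(t,L^{1-\alpha}t^\alpha)$, and let $\beta(t)=\int_0^t(g')^2$. A direct computation gives, uniformly in $L$,
\[
t\beta\leq\frac{\alpha^2}\gamma g^2,\qquad\beta\leq Cgg' .
\]
Here and below $C$ may depend on $p$ and $\gamma$. Let $\xi\geq0$ be Lipschitz with compact support in $\Omega\setminus\Sigma$. Testing the equation with $\beta(u)\xi^2$ and stability with $g(u)\xi$, we get
\begin{align*}
\int|\nabla g(u)|^2\xi^2&\leq\frac{\alpha^2}\gamma\int u^{p-1}g(u)^2\xi^2+C\int g(u)|\nabla g(u)|\,\xi|\nabla\xi|,\\
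p\int u^{p-1}g(u)^2\xi^2&\leq\int|\nabla(g(u)\xi)|^2 .
\end{align*}
Since $\alpha^2/\gamma<p$, Young's inequality yields
\begin{equation}\label{eq:farina}
\int\big(|\nabla g(u)|^2+u^{p-1}g(u)^2\big)\xi^2\leq C\int g(u)^2|\nabla\xi|^2 .
\end{equation}

Fix $\zeta\in C_c^\infty(\Omega)$, $\zeta\geq0$. Cover $\Sigma\cap\operatorname{supp}\zeta$ by finitely many balls with $\sum r_i^{N-q}$ small. This gives Lipschitz functions $0\leq\chi_j\leq1$ vanishing near that set, with $\chi_j\to1$ a.e.\ and $\|\nabla\chi_j\|_{L^q}\to0$. Take first $g=t^\alpha$ and $\xi=(\zeta\chi_j)^{q/2}$. By \eqref{eq:farina} and H\"older's inequality,
\[
\int u^{p+\gamma}(\zeta\chi_j)^q\leq C\int|\nabla(\zeta\chi_j)|^q .
\]
Hence $u\in L^{p+\gamma}_\loc(\Omega)$.

Take next $g=g_L$ and $\xi=\zeta^s\chi_j$, where $s=(p+1)/(p-1)$. For fixed $L$,
\[
\int_{\operatorname{supp}\zeta}g_L(u)^2|\nabla\chi_j|^2\leq L^{1-\gamma}\|u\|_{L^{p+\gamma}(\operatorname{supp}\zeta)}^{1+\gamma}\|\nabla\chi_j\|_{L^q}^2\to0 .
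\]
So \eqref{eq:farina} holds for $\xi=\zeta^s$, with right-hand side at most $C_\zeta\int g_L(u)^2\zeta^{2s-2}$. Its left-hand side is finite. On the set where $u^{p-1}\zeta^2\geq2C_\zeta$, the right-hand side is absorbed by the left. On the complement, $g_L(u)^2\zeta^{2s-2}\leq(u^{p-1}\zeta^2)^{2/(p-1)}$ is bounded independently of $L$. Letting $L\to\infty$,
\[
\int_{\Omega\setminus\Sigma}\big(|\nabla u|^2+u^{p+1}\big)\zeta^{2s}<\infty .
\]
Since $q>2$, the set $\Sigma$ has zero $(N-1)$-dimensional measure, so $u\in H^1_\loc(\Omega)$. Also $\|\nabla\chi_j\|_{L^2}\to0$. Multiplying test functions by $\chi_j$ extends both the equation and the stability inequality across $\Sigma$. \qed

\subsection{Proof of Corollary \ref{cor:yamabe}}
For $N=n$ and $p=(n+2)/(n-2)$ one finds $n-q_-=2\sqrt{n+2}-4$. A solution of finite Morse index is stable outside a compact subset of $\bS^n\setminus\Sigma$. By conformal invariance, after stereographic projection it is a stable solution of \eqref{eq:yamabe} in $B\setminus\Sigma$, where $B$ is a small ball centered at a point of $\Sigma$. If $\dim_H\Sigma<2\sqrt{n+2}-4$, Theorem \ref{thm:3} shows that $u$ is a weak solution in $H^1_\loc(B)$. Then $u$ is smooth in $B$ by Trudinger's theorem \cite{Tr}, which contradicts completeness. \qed

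\appendix

\section{Truncations for $L^1$ data}\label{app}

\begin{lem}\label{lem:kato}
Let $\beta$ be bounded, Lipschitz, piecewise $C^1$ and nondecreasing on $[0,\infty)$, with $\beta(0)=0$. Put $H(t)=\int_0^t\beta$ and $G(t)=\int_0^t\sqrt{\beta'}$. If $u$ is a weak solution of \eqref{eq:main}, then $G(u)\in H^1_\loc$ and
\[
\int|\nabla G(u)|^2\zeta^2\leq\int f(u)\beta(u)\zeta^2+\int H(u)\Delta\zeta^2,\qquad\forall\zeta\in C_c^\infty(\Omega).
\]
If $u$ is an $L^1$ solution of \eqref{eq:gelfand}, then $G(u)\in H^1_0(\Omega)$ and $\int|\nabla G(u)|^2\leq\lambda\int f(u)\beta(u)$.
\end{lem}

\begin{proof}
For smooth $v\geq0$, integration by parts gives
\[
\int|\nabla G(v)|^2\zeta^2=\int(-\Delta v)\beta(v)\zeta^2+\int H(v)\Delta\zeta^2 .
\]
Let $v$ run through mollifications of $u$. The right-hand side converges, because $v\to u$ and $-\Delta v\to f(u)$ in $L^1_\loc$, $\beta$ is bounded and $H$ is Lipschitz. Moreover $G(v)^2\leq v\beta(v)$ is bounded in $L^1_\loc$. We conclude by weak lower semicontinuity. For \eqref{eq:gelfand}, take $\zeta\equiv1$ and let $v$ solve the Dirichlet problem with smooth nonnegative data converging to $\lambda f(u)$ in $L^1(\Omega)$.
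\end{proof}

\end{document}
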